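# Generic Budgets Do Not Guarantee Competitive Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider markets of indivisible goods in which agents have additive valuations and budgets of artificial money. Babaioff, Nisan and Talgam-Cohen asked whether two such agents always have a competitive equilibrium once their budgets are generic. We show that they do not, already with eight goods. We then determine the budget vectors at which a small perturbation is guaranteed to produce an equilibrium. For every number of agents and every budget vector, other than two equal budgets, there is an additive market with no equilibrium in a whole neighborhood of that vector. The exception is exactly the case covered by their positive theorem. Our proofs use lists of bundles as certificates of non-existence; these can be read as allocations of *goods with copies*, and their complements as allocations of *chores*. The two-agent result carries over to chores. On the positive side, every two-agent additive market of goods has an equilibrium for at least two thirds of the budget splits.

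## 1 Introduction

A standard way to divide goods among agents with unequal entitlements is to give each agent a budget and look for a competitive equilibrium (CE). With indivisible goods a CE may not exist. If two agents have equal budgets and there is one good, then at any price either both can afford it or neither can. This paper asks whether such failures are only an artifact of ties between budgets.

**Generic budgets.** In the example above, any perturbation of the budgets restores existence. Budish (2011) used perturbed budgets to obtain equilibria that clear the market approximately. Babaioff, Nisan and Talgam-Cohen (2021) asked whether *exact* equilibria exist for all budgets outside a set of measure zero. For two additive agents they proved existence when the budgets are almost equal but distinct, and when the valuations are identical and the budgets generic. They left the general two-agent additive case open. Segal-Halevi (2020) proved non-existence for four additive agents. To our knowledge, the cases of two and of three additive agents have remained open.

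**Copies and chores.** Gafni, Huang, Lavi and Talgam-Cohen (2021) study allocations in which goods have several copies and nobody receives two copies of one good. They show that complementing every bundle turns such an allocation into an allocation of chores, and that many fairness notions survive this operation.

**Relating the two.** Our markets have one copy of each good, and copies enter only as a way to describe the analysis. A hypothetical allocation of $k$ copies of each good into $q$ bundles has a small average price, whatever the prices are. It therefore constrains an agent whose budget share exceeds $k/q$. With two agents, whatever the first receives is lost to the second, so the second agent's constraints can be read as a dual allocation of chores. We construct markets in which the two kinds of constraints cannot hold together.

### 1.1 Our Results

**Two agents.** In Section 3 we give a market with two additive agents and eight goods that has no CE whenever the first agent's budget share lies in $(11/28,\,2/5)$. This answers the question of Babaioff et al. negatively. Non-existence persists under small perturbations of the valuations.

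**A meta-theorem.** Section 4 isolates the argument. It is known that a CE gives each agent at least the value of the worst bundle in a suitable allocation with copies. We show that if this worst bundle is unique, then the agent *cannot receive it* (Theorem 1). When no other bundle is close to it in value, this raises her guarantee substantially. One consequence is a market with three *identical* additive agents and eight goods that has no CE at any almost equal budgets.

**All budget vectors.** Our main result (Theorem 2, Section 5) covers every $n\ge2$ and every normalized budget vector $b\neq(\frac12,\frac12)$. It gives an additive market with no CE in a neighborhood of $b$. Thus two equal budgets are the only point at which perturbation is guaranteed to help.

**Existence.** In Section 6 we show that with two agents, a uniformly random budget split admits a CE with probability at least $2/3$.

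### 1.2 Additional Related Literature

**Few goods.** For general monotone preferences, generic budgets guarantee a CE with at most three goods, or with two agents and four goods. They do not with two agents and five goods, by a non-additive example (Babaioff, Nisan and Talgam-Cohen 2019). Segal-Halevi (2020) completes this classification and proves existence for three additive agents and four goods.

**Shares.** Babaioff et al. (2021) show that a CE guarantees $\ell$-out-of-$d$ maximin shares. Babaioff, Ezra and Feige (2021) strengthen this to the AnyPrice share, and part (i) of Theorem 1 is their guarantee. Part (ii) is what we add. It refines the observation of Babaioff et al. (2021) that prices may be raised until budgets are exhausted. Maximin share allocations may fail to exist for three or more agents (Kurokawa, Procaccia and Wang 2018; Ezra and Garbuz 2026). That excludes a CE at *exactly* equal budgets, but does not by itself exclude one at nearby budgets.

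**Goods and chores.** We take the language of copies and dual allocations from Gafni et al. (2021). Earlier forms of the idea appear in Bogomolnaia et al. (2017) and Kulkarni, Mehta and Taki (2021). Segal-Halevi (2020) also studies equilibria for chores, and relates them to goods when there are two agents. Bei et al. (2026) use a different reduction from chores to goods to rule out pairwise maximin share allocations.

## 2 Preliminaries

**Our model.** There are $n\ge2$ agents and a finite set $\mathcal M$ of goods. Agent $i$ has an additive valuation $v_i$ that is positive on every good, and a budget $b_i>0$. Scaling all budgets and prices changes nothing, so we assume $\sum_i b_i=1$. Neighborhoods of budget vectors are taken within this simplex. An *allocation* $\mathbf A=(A_1,\dots,A_n)$ is a partition of $\mathcal M$. Prices $p$ are nonnegative and additive.

**Definition 1.** A pair $(\mathbf A,p)$ is a **competitive equilibrium** if, for every agent $i$,

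- $p(A_i)\le b_i$, and
- every $T\subseteq\mathcal M$ with $v_i(T)>v_i(A_i)$ has $p(T)>b_i$.

In particular, every CE satisfies

$$p(\mathcal M)\le p(A_i)+1-b_i\le 1\qquad\text{for every } i. \tag{1}$$

**Remark 1 (Perturbing valuations).** In all our examples, values are multiples of $1/2$. Suppose $\sum_g|v_i'(g)-v_i(g)|<1/2$ for each $i$. Then $v_i(T)>v_i(S)$ implies $v_i'(T)>v_i'(S)$, so every CE for $v'$ is a CE for $v$. Our non-existence results therefore hold on open sets of valuations, which include valuations with no ties between bundles.

## 3 Two Agents with Generic Budgets

We start with a market in which non-existence can be checked directly.

**Example 1.** There are two agents and eight goods, with the following values.

| Good | $x$ | $z$ | $f_1,f_2,f_3$ | $s_1,s_2,s_3$ |
|---|---|---|---|---|
| $v_1$ | $20.5$ | $3$ | $4$ each | $6$ each |
| $v_2$ | $17.5$ | $3$ | $4$ each | $6$ each |

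Write $Y=\mathcal M\setminus\{x\}$. The agents agree on $Y$, whose total value is $33$.

**Proposition 1.** *Example 1 has no CE at budgets $(b,1-b)$ for any $b\in(11/28,\,2/5)$.*

*Proof.* Suppose $(\mathbf A,p)$ is a CE. An agent $i$ with an empty bundle can afford no single good, so $8b_i<p(\mathcal M)\le1$. This is false for both agents, so both bundles are nonempty. Raise the price of one good in each bundle until $p(A_1)=b$ and $p(A_2)=1-b$. The result is still a CE, and now $p(\mathcal M)=1$. The equilibrium conditions give:

- (a) If $T=A_1$ or $v_1(T)>v_1(A_1)$, then $p(T)\ge b$.
- (b) If $T=A_1$ or $v_2(T)<v_2(A_1)$, then $p(T)\le b$.

Statement (b) is the condition of agent 2 applied to $\mathcal M\setminus T$.

*Case 1: $A_1=\{x\}$, or $A_1\subseteq Y$ has value at most $20$.* Consider the following $17$ subsets of $Y$:

- each of the three pairs $\{s_j,s_k\}$, three times;
- each of the three sets $\{z,f_j,f_k\}$, twice;
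- the set $\{f_1,f_2,f_3\}$, twice.

Each has value at most $12$, and every good of $Y$ lies in exactly $6$ of them. Their complements in $Y$ therefore have value at least $21$, and every good of $Y$ lies in exactly $11$ of the complements. Add $11$ copies of $\{x\}$. We obtain $28$ bundles in which every good appears exactly $11$ times. By (a), each costs at least $b$. Hence $28b\le 11$, a contradiction.

*Case 2: otherwise.* Either $A_1\subseteq Y$ has value at least $21$, or $A_1$ contains $x$ and another good. Thus $A_1=\{x,z\}$ or $v_2(A_1)>20.5=v_2(\{x,z\})$. Take $\{x,z\}$ twice, together with the three sets $Y\setminus\{z,f_j,s_j\}$ for $j=1,2,3$, each of value $20$. Every good appears exactly twice in these five bundles. By (b), each costs at most $b$. Hence $2\le5b$, a contradiction. ∎

The list in Case 1 allocates $11$ copies of each good among $28$ clones of agent 1. The list in Case 2 allocates $2$ copies of each good, viewed as a chore, among $5$ clones of agent 2. The next section develops this view.

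## 4 Duality for Certificates and Equilibria

**Definition 2 (Certificates).** A **certificate** is a list $\mathbf T=(T_1,\dots,T_q)$ of subsets of $\mathcal M$, with repetitions allowed. Let $k_g$ be the number of entries that contain $g$. Thus $\mathbf T$ allocates $k_g$ copies of each good $g$, with at most one copy per bundle.

- The **load** of $\mathbf T$ is $\max_g k_g/q$, and its **coverage** is $\min_g k_g/q$.
- The **dual** $\mathbf T^\circ$ has entries $\mathcal M\setminus T_j$. Its load is one minus the coverage of $\mathbf T$.
- An entry $W$ is **uniquely worst** for a valuation if every entry that differs from $W$ as a set has strictly larger value. A **uniquely costliest** entry is defined in the same way, with strictly smaller value.

A distribution over bundles with rational probabilities gives a certificate after clearing denominators. We use the two descriptions interchangeably.

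### 4.1 A Meta-theorem for Goods

**Theorem 1.** *Let $(\mathbf A,p)$ be a CE, and let $\mathbf T$ be a certificate whose load is less than $b_i$. Then:*

*(i) $v_i(A_i)\ge\min_j v_i(T_j)$.*

*(ii) If a nonempty entry $W$ is uniquely worst for $v_i$, then $A_i\ne W$.*

*Proof.* Let $k=\max_g k_g$, so that $k<qb_i$. We have $\sum_jp(T_j)\le k\,p(\mathcal M)$.

For (i), inequality (1) gives $\sum_j p(T_j)\le k<qb_i$. So agent $i$ can afford some entry, and she values $A_i$ at least as much as that entry.

For (ii), suppose $A_i=W$, and let $h$ be the number of entries equal to $W$. Since $W$ is nonempty, $h\le k$. Every other entry costs more than $b_i$. By (1),

$$h\,p(W)+(q-h)b_i\le k\,\bigl(p(W)+1-b_i\bigr).$$

Using $h\le k$ and $p(W)\le b_i$, we get

$$(q-h)b_i\le (k-h)\,p(W)+k(1-b_i)\le (k-h)b_i+k(1-b_i).$$

This simplifies to $qb_i\le k$, a contradiction. ∎

**Remark 2.** Part (i) alone can never refute existence for two agents. Given any certificate for agent 1, give her the entry that agent 2 values least. Agent 2 then keeps at least a $b_2$ fraction of her total value, which satisfies (i) for all of her certificates. So part (ii) is essential.

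**Example 2.** There are three agents with one common valuation. A good $x$ has value $7.5$, four goods have value $2$, and three goods have value $3$.

**Proposition 2.** *Example 2 has no CE when all three budgets exceed $8/25$. In particular, it has none in a neighborhood of $(\frac13,\frac13,\frac13)$.*

*Proof.* Form a certificate from the following bundles:

- $\{x\}$, eight times;
- the four goods of value $2$, five times;
- each of the twelve bundles with one good of value $2$ and two goods of value $3$, once.

There are $25$ entries, and every good lies in exactly $8$ of them. The entry $\{x\}$ is uniquely worst, since all other entries have value $8$.

By Theorem 1, in a CE every agent receives a bundle other than $\{x\}$ of value at least $7.5$. So the owner of $x$ receives further goods worth at least $2$, and each other agent receives goods worth at least $8$. The goods other than $x$ are worth only $17<2+8+8$. ∎

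### 4.2 The Dual Statements for Chores

With two agents, agent 2 regards the bundle of agent 1 as a set of chores.

**Corollary 1.** *Let $n=2$, let $(\mathbf A,p)$ be a CE, and let $\mathbf T$ have coverage greater than $b_1$. If an entry $C\ne\mathcal M$ is uniquely costliest for $v_2$, then $v_2(A_1)\le v_2(C)$ and $A_1\neq C$.*

*Proof.* The dual $\mathbf T^\circ$ has load less than $1-b_1=b_2$. Its nonempty entry $\mathcal M\setminus C$ is uniquely worst for $v_2$. Apply Theorem 1 to agent 2 and use $A_2=\mathcal M\setminus A_1$. ∎

Equilibria themselves can also be dualized. In a market of chores, agent $i$ has an additive cost $c_i$ and must earn $e_i>0$, where $\sum_i e_i=1$. A CE is an allocation $\mathbf A$ with payments $p\ge0$ such that, for every $i$, we have $p(A_i)\ge e_i$, and $c_i(T)<c_i(A_i)$ implies $p(T)<e_i$.

**Proposition 3.** *Suppose a two-agent market of chores has a CE. Then so does the market of goods with valuations $v_i=c_i$ and budgets $b_i=1-e_i$.*

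*Proof.* Scale down the payments within each bundle until $p(A_i)=e_i$. This preserves the CE and gives $p(\mathcal M)=1$. Give agent $i$ the goods $A_i^\circ=\mathcal M\setminus A_i$, which cost exactly $b_i$. If $v_i(T)>v_i(A_i^\circ)$, then $c_i(\mathcal M\setminus T)<c_i(A_i)$. Hence $p(\mathcal M\setminus T)<e_i$, that is, $p(T)>b_i$. ∎

Thus Example 1, read as a table of costs, has no CE for any $e_1\in(3/5,\,17/28)$.

## 5 Extending Non-existence to All Budgets

We now place the obstruction at any prescribed budget vector.

**Theorem 2.** *Let $n\ge2$, and let $b$ be a vector of positive budgets summing to $1$, with $b\ne(\frac12,\frac12)$. There is an additive market that has no CE for any budget vector in some neighborhood of $b$. The market uses at most two distinct valuations, and only one if all coordinates of $b$ are equal.*

The construction has one large good and many small goods. The small goods can be combined to reach any required value exactly, although none of them is close to worthless. We first establish this flexibility.

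### 5.1 Certificates with Equal Entries

Fix positive integers $Z$ and $K$. Let $G$ consist of $K$ goods of weight $Z+1$ and $K$ goods of weight $Z+2$. Write $w$ for weight, and put

$$Q=w(G)=K(2Z+3),\qquad s_0=(Z+2)(2Z+3).$$

**Lemma 1.** *Let $E$ be a set of additional goods with nonnegative integer weights. Let $s$ be an integer with $s_0+w(E)\le s\le Q-s_0$. Then there is a rational distribution over subsets of $G\cup E$ of weight exactly $s$, under which every good has probability $s/w(G\cup E)$.*

*Proof.* First let $E=\emptyset$. The line $(Z+1)i+(Z+2)j=s$ contains integer points, and consecutive ones differ by $(Z+2,-(Z+1))$. It also contains $(c,c)$, where $c=s/(2Z+3)$. The bounds on $s$ give $Z+2\le c\le K-(Z+2)$. So $(c,c)$ lies between two consecutive integer points of the line, both in $[0,K]^2$.

Choose one of these two points at random so that the mean is $(c,c)$. Given the chosen point $(i,j)$, take $i$ lighter goods and $j$ heavier goods uniformly at random. The weight is $s$, and every good has probability $c/K=s/Q$.

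For general $E$, let $\rho=s/(Q+w(E))$. Form $F\subseteq E$ by including each good independently with probability $\rho$. Complete $F$ by the previous case with target $s-w(F)$, which lies in $[s_0,Q-s_0]$. Every good of $G$ then has probability $(s-\rho\,w(E))/Q=\rho$. ∎

### 5.2 Proof of Theorem 2

**The market.** Let $\beta=\min_i b_i$. The hypothesis gives $\beta<1/2$. Set $Z=\lceil 2n/\beta\rceil$, and let $K$ be large, as specified below. The goods are $G$, a good $z$ of weight $Z$, and a good $x$. Put $R=Q+Z$. Let $t$ be the largest integer strictly below $\beta R/(1-\beta)$, and put $V=R+t$. From $(1-\beta)t<\beta R\le(1-\beta)(t+1)$ we get

$$t<\beta V\le t+1. \tag{2}$$

As $K\to\infty$ with $Z$ fixed, $V\to\infty$, $t/V\to\beta$ and $Q/V\to1-\beta$.

Define two valuations $v$ and $u$. Both equal $w$ on $G\cup\{z\}$, and

$$v(x)=t-\tfrac12,\qquad u(x)=t-Z-\tfrac12 .$$

Both are positive for large $K$. The agents in $I=\{i:b_i=\beta\}$ have valuation $v$, and all others have valuation $u$.

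We construct one certificate per agent. Each load or coverage satisfies a *strict* inequality against $b$, so the same certificates apply to every budget vector in some neighborhood of $b$. Suppose $(\mathbf A,p)$ is a CE at such a vector.

**Agents with the smallest budget.** With probability $t/V$ choose $\{x\}$. Otherwise choose a set from Lemma 1 with $E=\{z\}$ and $s=t$. The lemma applies for large $K$ because $0<\beta<1-\beta$. Every good other than $x$ has probability $(R/V)(t/R)=t/V$. By (2), the load is less than $\beta$. The entry $\{x\}$ is uniquely worst for $v$, since all other entries have value $t$.

By Theorem 1, every $i\in I$ has $v(A_i)\ge t-\frac12$ and $A_i\ne\{x\}$. If $x\notin A_i$, then $u(A_i)=v(A_i)\ge t$ by integrality. If $x\in A_i$, then $A_i$ contains another good, and $z$ is the unique lightest one. Therefore

$$u(A_i)\ge t-\tfrac12\quad\text{for all } i\in I,\quad\text{with equality only if } A_i=\{x,z\}. \tag{3}$$

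**The case $n=2$.** We may assume $I=\{1\}$. Let $r=(t-1)/(Q+t-1)$. With probability $r$ choose $\{x,z\}$. Otherwise choose a set from Lemma 1 with $E=\emptyset$ and $s=t-1$, which is again possible for large $K$. Every good of $G$ has probability $(1-r)(t-1)/Q=r$, so the coverage is $r$. Since $\beta Z\ge4$,

$$(1-\beta)(t-1)\ge\beta R-2=\beta Q+\beta Z-2>\beta Q,$$

which is equivalent to $r>\beta$. The entry $\{x,z\}$ has $u$-value $t-\frac12$ and all other entries have $u$-value $t-1$, so it is uniquely costliest. Corollary 1 gives $u(A_1)\le t-\frac12$ and $A_1\ne\{x,z\}$. This contradicts (3).

**The case $n\ge3$.** Give $x$ the integer weight $w(x)=t-Z-1$. Then $u\ge w$ on every bundle. Put $U=w(\mathcal M)=V-Z-1$, so that $u(\mathcal M)=U+\frac12$.

For $j\notin I$, let $t_j$ be the largest integer strictly below $b_jU$. Since $n\ge3$, we have $\beta<b_j\le1-2\beta$. As $K\to\infty$,

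$$\frac{t_j-w(\{x,z\})}{V}\to b_j-\beta>0,\qquad \frac{Q-t_j}{V}\to1-\beta-b_j>0 .$$

So for large $K$, Lemma 1 applies with $E=\{x,z\}$ and $s=t_j$. It gives a certificate of load $t_j/U<b_j$. By Theorem 1(i),

$$u(A_j)\ge t_j\ge b_jU-1 .$$

For $i\in I$, combining (2), (3) and $\beta Z\ge2n$ gives

$$u(A_i)\ge\beta V-\tfrac32\ge b_iU+2n-\tfrac32 .$$

Sum these bounds over all agents. Since $I$ is nonempty,

$$u(\mathcal M)\ge U+\left(2n-\tfrac32\right)-(n-1)=U+n-\tfrac12>U+\tfrac12 ,$$

a contradiction. If all budgets are equal, every agent is in $I$ and has valuation $v$; in that case $u$ serves only for this final count. ∎

### 5.3 Consequences

We use the following result of Babaioff et al. (2021). For any two additive agents with strict preferences over bundles, there is $\varepsilon>0$ such that a CE exists whenever $0<|b_1-b_2|<\varepsilon$. Together with Theorem 2 and Remark 1, it yields a dichotomy.

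**Corollary 2.** *Let $b$ be a normalized vector of $n\ge2$ positive budgets. The following are equivalent.*

1. *Every additive market with strict preferences has a CE for some budget vectors arbitrarily close to $b$.*
2. *$n=2$ and $b=(\frac12,\frac12)$.*

Theorem 2 and Proposition 3 give the negative statement for chores.

**Corollary 3.** *For every $e\in(0,1)\setminus\{\frac12\}$, some two-agent additive market of chores has no CE for any earning requirements in a neighborhood of $(e,1-e)$.*

## 6 Existence for Most Budget Splits

For two agents, failure can occur near any unequal split. However, no single market fails at most splits. The proof uses prices proportional to one agent's valuation, as in Babaioff et al. (2021).

**Theorem 3.** *In every two-agent additive market of goods, a CE exists at budgets $(b,1-b)$ for a set of $b\in(0,1)$ of measure at least $2/3$.*

*Proof.* Normalize $v_2(\mathcal M)=1$. For each Pareto optimal pair of utilities, choose one allocation attaining it. List the bundles of agent 1 in these allocations as $S_0,\dots,S_r$, with $v_1(S_k)$ and $y_k=v_2(S_k)$ both strictly increasing. Since values are positive, $y_0=0$ and $y_r=1$. Every allocation is weakly Pareto dominated by one on this list. So for $k<r$,

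$$v_1(T)>v_1(S_k)\ \Longrightarrow\ v_2(T)\ge y_{k+1}. \tag{4}$$

Define $\ell(y,y')=y'/(1+y'-y)$. Suppose $b>0$ and $y_k\le b<\ell(y_k,y_{k+1})$. Give $S_k$ to agent 1, and set $p=\gamma v_2$ with $\gamma=(1-b)/(1-y_k)$.

Agent 2 pays exactly $1-b$, and every bundle she prefers costs more. The two bounds on $b$ are equivalent to $\gamma y_k\le b<\gamma y_{k+1}$. So agent 1 can afford $S_k$, and by (4) she can afford nothing better. This is a CE.

Now fix $k$ with $y=y_k<\frac12$, and let $y'=\min\{y_{k+1},\frac12\}$. The function $\ell$ is increasing in its second argument. Hence the budgets in $[y,y')$ without a CE lie in an interval of length

$$y'-\ell(y,y')=\frac{(y'-y)\,y'}{1+y'-y}.$$

Let $F(s)=s^2/(1+s)$. Then

$$F(y')-F(y)=\frac{(y'-y)(y+y'+yy')}{(1+y)(1+y')}.$$

This is at least the length above, because

$$(y+y'+yy')(1+y'-y)-y'(1+y)(1+y')=y(1-y-yy')\ge0 .$$

Summing over $k$, the budgets in $(0,\frac12)$ without a CE have measure at most $F(\frac12)=\frac16$. Exchanging the agents gives the same bound on $(\frac12,1)$. ∎

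## 7 Discussion

Generic budgets do not guarantee a CE for any number $n\ge2$ of additive agents. The failure does not depend on ties among budgets or among values. It arises because an equilibrium must give an agent something other than the uniquely worst bundle of her certificate, and the next acceptable bundle may be too costly for everyone else.

Three questions remain. First, our two-agent example has eight goods, while four goods always admit a CE at generic budgets; we do not settle five, six or seven goods. Second, Theorem 3 and Proposition 1 place the best guaranteed measure of two-agent budget splits between $2/3$ and $139/140$. Third, we do not know whether three or more additive agents admit a CE on a set of budget vectors whose measure is bounded below independently of the market.
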